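\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FL}{\mathrm{FL}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Dense maximal chains in free lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every nontrivial interval of a finitely generated free lattice contains a covering pair. The present paper shows that a maximal chain can nonetheless avoid all such pairs on an entire interval. Specifically, every infinite interval has a subinterval with continuum many dense maximal chains. Among the intervals whose endpoints leave three generators unused, we characterize those which have a dense maximal chain, by a decidable condition on the endpoints.
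\end{abstract}
\tableofcontents

\section{Introduction}
\label{sec:intro}
The covering relation is one of the main themes in the theory of free lattices initiated by Whitman \cite{W1,W2}. Three results describe how covers are distributed in the free lattice $\FL(X)$ on a finite set $X$. By Day's theorem \cite{Day}, every nontrivial interval contains a covering pair. Freese and Nation \cite{FN} showed that a chain of consecutive covers has at most five elements. Finally, Tschantz \cite{T} showed that every infinite interval contains a copy of the free lattice $\FL(\omega)$ on countably many generators, which has no covers of its own. These results leave the following question unanswered:
\begin{quote}
Can a nontrivial interval of a finitely generated free lattice have a maximal chain which is dense, i.e.~contains no covering pair?
\end{quote}
To the best of our recollection, this is one of the open problems in the monograph of Freese, Je\v{z}ek and Nation \cite{FJN}. We have not been able to check its wording there, and we know of no earlier answer.

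Dense chains are easy to find inside any copy of $\FL(\omega)$, so the difficulty lies in maximality. Between any two members of such a chain, the ambient lattice has covering pairs, and hence elements from outside the copy. Each of these elements must be incomparable with some member of the chain.

The present paper answers the question in the affirmative, in a strong form. Firstly, \emph{every} infinite interval of $\FL(X)$ has a subinterval with continuum many dense maximal chains (cf.~Theorem \ref{thm:infinite}). Secondly, if at least three generators are not used in $a$ and $b$, then the only obstructions to a dense maximal chain in $[a,b]$ lie at its endpoints, and can be read off their canonical forms (cf.~Theorem \ref{thm:spare}). For instance, in the free lattice on six generators, the interval
\[[\,x\wedge(y\vee(x\wedge z)),\ x\wedge(y\vee z)\,],\]
which collapses in every modular quotient in which $y\leq x$, has a dense maximal chain.

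Our method is to build the chain inside a copy $S$ of $\FL(\omega)$, out of elements which are infinite joins and meets of elements of $S$ \emph{also when these are computed in the ambient lattice}. Each such element $c$ is approached by $S$ so closely that nothing in the ambient lattice can separate $c$ from its approximations. Unused generators of $S$ then allow us to get around any given element of the ambient lattice. Two familiar devices enter this argument: induction on the length of an upper bound, which goes back to Whitman's study of infinite chains \cite{W2}, and the insertion of $v\wedge(u\vee g)$ between $u<v$ for an unused generator $g$, which is the standard proof that $\FL(\omega)$ has no covers (cf.~\cite{FJN}).

\paragraph{Structure of the paper.} Section \ref{sec:prelim} recalls the facts on free lattices that we need. In Section \ref{sec:witnesses}, we give a criterion for an infinite join to hold in the ambient lattice, and construct elements which satisfy both this criterion and its dual. In Section \ref{sec:chains}, we assemble these elements into dense maximal chains. In Section \ref{sec:applications}, we apply the construction to finitely generated free lattices and to finitely presented lattices. Section \ref{sec:conclusions} discusses what remains open.

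\section{Preliminaries}
\label{sec:prelim}
Throughout the paper, the signature of lattices consists of $\wedge$ and $\vee$ only. A chain is \emph{dense} if it has at least two elements, and contains a third element strictly between any two of them. An element $m$ of a lattice is \emph{completely meet irreducible} if there is a least element strictly above $m$; \emph{completely join irreducible} elements are defined dually.

\subsection{Free lattices}
For $Y\subseteq X$, we identify $\FL(Y)$ with the sublattice of $\FL(X)$ generated by $Y$. The following facts are due to Whitman \cite{W1,W2} (see also \cite[Chapter I]{FJN}). We will use their order duals as well.
\begin{itemize}
\item[(F1)] The generators of $\FL(X)$ are meet prime and join prime, and $\FL(X)$ satisfies
\begin{equation}\tag{W}
s\wedge s'\leq d\vee d'\ \Longrightarrow\ s\leq d\vee d'\ \text{ or }\ s'\leq d\vee d'\ \text{ or }\ s\wedge s'\leq d\ \text{ or }\ s\wedge s'\leq d'.
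\end{equation}
\item[(F2)] A subset $G$ of $\FL(X)$ freely generates a sublattice iff no element of $G$ is below the join, or above the meet, of finitely many other elements of $G$. If $|X|\geq 3$, then $\FL(X)$ has an infinite subset with this property.
\item[(F3)] Every $a\in\FL(X)$ is the meet of a finite antichain $M(a)$, whose members are the \emph{canonical meetands} of $a$, with the following property: if $a=\bigwedge V$ for a finite set $V$, then each $m\in M(a)$ is above some member of $V$. If $a\in\FL(Y)$, then $M(a)\subseteq\FL(Y)$. \emph{Canonical joinands} are defined dually.
\item[(F4)] If a chain $V\subseteq\FL(X)$ has greatest lower bound $a$, then $\{m\vee v\mid v\in V\}$ has greatest lower bound $m\vee a$ for every $m\in\FL(X)$.
\end{itemize}
In Section \ref{sec:applications} we need two deeper results, in which $X$ is finite. The first comes from the characterization of completely irreducible elements by Freese and Nation \cite{FN} (see also \cite[Chapter III]{FJN}), which is a recursion on canonical forms and does not refer to the set of generators. The second is the main theorem of \cite{T}.
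\begin{itemize}
\item[(F5)] It is decidable whether an element of $\FL(X)$ is completely meet irreducible. If $Y\subseteq X$ and $m$ is completely meet irreducible in $\FL(Y)$, then it is completely meet irreducible in $\FL(X)$.
\item[(F6)] Every infinite interval of $\FL(X)$ has a sublattice isomorphic to $\FL(\omega)$.
\end{itemize}

\subsection{Whitman sublattices}
Our construction uses (F1) only for inequalities one side of which comes from a fixed sublattice. Isolating this property will allow us to treat finitely presented lattices at no extra cost.

\begin{definition}
\label{def:whitman}
Let $F$ be a lattice with a fixed generating set $X$. A sublattice $S$ of $F$ is a \emph{Whitman sublattice} if the following conditions and their duals hold for all $s,s'\in S$:
\begin{enumerate}
\item if $x\in X$ and $s\wedge s'\leq x$, then $s\leq x$ or $s'\leq x$;
\item the implication {\rm (W)} holds for all $d,d'\in F$.
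\end{enumerate}
\end{definition}
By (F1), every sublattice of a free lattice is a Whitman sublattice.

\section{Witnesses and fresh elements}
\label{sec:witnesses}
In the present section we develop the building blocks of the construction. Its first lemma explains how an infinite join of elements of $S$ can be recognized as a join in $F$.

\subsection{A criterion for infinite joins}
\begin{lemma}
\label{lemma:criterion}
Let $S$ be a Whitman sublattice of $F$, let $D\subseteq S$ be nonempty and closed under binary joins, and let $b\in S$ be an upper bound of $D$. Suppose that $t_1,\ldots,t_n\in S$ satisfy
\[b\leq t_1\vee\cdots\vee t_n\qquad\text{and}\qquad b\wedge(e\vee t_i)\in D\ \text{ for all } e\in D\text{ and }1\leq i\leq n.\]
Then $b$ is the least upper bound of $D$ in $F$.
\end{lemma}
\begin{proof}
Suppose not. Among the upper bounds $d\in F$ of $D$ with $b\nleq d$, choose one represented by a term over $X$ of least length. This term is not a meet $d_1\wedge d_2$, since $d_1$ and $d_2$ would both be upper bounds of $D$, and one of them would not be above $b$.

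Since $b\nleq d$, there is some $t\in\{t_1,\ldots,t_n\}$ with $t\nleq d$. For every $e\in D$ we then have
\[e\leq b\wedge(e\vee t)\leq d,\qquad b\nleq d,\qquad e\vee t\nleq d.\]
As $D$ is nonempty, item 1 of Definition \ref{def:whitman} shows that the term is not a generator. Hence it is a join $d_1\vee d_2$, and item 2 shows that every $e\in D$ is below $d_1$ or below $d_2$. If there were $e_1,e_2\in D$ with $e_1\nleq d_1$ and $e_2\nleq d_2$, then $e_1\vee e_2\in D$ would be below neither. Therefore some $d_i$ is an upper bound of $D$. Since $d_i\leq d$, we have $b\nleq d_i$, which contradicts the choice of $d$.
\end{proof}

\subsection{Open pairs}
From now until the end of Section \ref{sec:chains}, we fix a countable lattice $F$ and a Whitman sublattice $S$ of $F$ which is freely generated by an infinite set $G$. For $a\leq m$ and $j\leq b$ in $S$, we let
\[U(a,m):=\{v\in S\mid a\leq v\text{ and }v\nleq m\},\qquad D(b,j):=\{u\in S\mid u\leq b\text{ and }j\nleq u\}.\]

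\begin{definition}
\label{def:open}
The element $m$ is an \emph{upper witness} for $a$ if $U(a,m)$ is nonempty, is closed under binary meets, and has $a$ as its greatest lower bound in $F$. Dually, $j$ is a \emph{lower witness} for $b$ if $D(b,j)$ is nonempty, is closed under binary joins, and has $b$ as its least upper bound in $F$.

A pair $(a,b)$ of elements of $S$ is \emph{open} if $a<b$, the element $a$ has an upper witness $m$ with $b\nleq m$, and $b$ has a lower witness $j$ with $j\nleq a$. An element $c\in S$ \emph{splits} $(a,b)$ if both $(a,c)$ and $(c,b)$ are open.
\end{definition}
Intuitively, an upper witness singles out a direction in which $a$ can be left without passing through a cover, and the condition $b\nleq m$ says that this direction points into $[a,b]$.

\subsection{Fresh elements}
For every finite nonempty $Z\subseteq G$, let $S_Z$ be the sublattice generated by $Z$. Any finitely many elements of $S$ lie in some $S_Z$.

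\begin{definition}
\label{def:fresh}
Let $u<v$ in $S_Z$. A \emph{fresh element} for $(u,v)$ over $Z$ is an element
\[c:=v\wedge n,\qquad\text{where}\quad n:=(u\vee l)\vee(h\wedge k)\]
and $h,k,l$ are distinct members of $G\setminus Z$.
\end{definition}
Fresh elements always exist, since $G$ is infinite.

\begin{lemma}
\label{lemma:fresh}
With the notation of Definition \ref{def:fresh}:
\begin{enumerate}
\item for every $w\in S_Z$, we have $c\leq w$ iff $v\leq w$, and $w\leq c$ iff $w\leq u$; in particular, $u<c<v$;
\item $c$ is a lower witness for itself;
\item $n$ is an upper witness for $c$, and $v\nleq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We refute inequalities by means of two kinds of homomorphisms. For $A\subseteq\{h,k,l\}$, let $\phi_A$ be the endomorphism of $S$ which sends the members of $A$ to $\bigvee Z$, sends the other members of $\{h,k,l\}$ to $\bigwedge Z$, and fixes all the remaining generators. It fixes $S_Z$ pointwise. For $B\subseteq G$, let $\chi_B:S\to\{0,1\}$ be the homomorphism which sends $B$ to $1$ and $G\setminus B$ to $0$.

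1. This follows from $u\leq c\leq v$, together with $\phi_{\{h,k,l\}}(c)=v$ and $\phi_\varnothing(c)=u$. Notice also that $v\nleq n$, since $\phi_\varnothing(n)=u$, and that $n\nleq v$, by $\chi_{\{l\}}$.

2. The set $D:=D(c,c)$ consists of the elements of $S$ strictly below $c$, and contains $u$. Let $e,e'\in D$. If $v\wedge n\leq e\vee e'$, then (W) gives $v\leq c$, or $n\leq c$, or $c\leq e$, or $c\leq e'$, all of which are false. Hence $D$ is closed under binary joins.

We apply Lemma \ref{lemma:criterion} to $c$ and the three elements $u$, $l$ and $h\wedge k$, whose join is $n\geq c$. It suffices to show that $c\nleq e\vee t$ for every $e\in D$ and each of these elements $t$. For $t=u$, this holds because $e\vee u\in D$. Let $t\in\{l,h\wedge k\}$, and suppose that $v\wedge n\leq e\vee t$. By (W), one of the following holds.
\begin{itemize}
\item $v\leq e\vee t$. Since $e\vee t\leq n$, this contradicts $v\nleq n$.
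\item $n\leq e\vee t$. Then $n\leq v\vee t$, which is refuted by $\chi_{\{h,k\}}$ if $t=l$, and by $\chi_{\{l\}}$ if $t=h\wedge k$.
\item $c\leq e$. This contradicts $e\in D$.
\item $c\leq t$. Then $u\leq t$, which is refuted by $\chi_Z$.
\end{itemize}

3. We have seen that $v\nleq n$, so $U:=U(c,n)$ contains $v$. We claim that
\begin{equation}
\label{eq:joinands}
c\wedge g\nleq u\vee l\quad\text{ and }\quad c\wedge g\nleq h\wedge k\qquad\text{for }g\in\{h,k\}.
\end{equation}
Indeed, $\phi_{\{h,k\}}$ sends $c\wedge g$ to $v$ and $u\vee l$ to $u$, while $\chi_{Z\cup\{g\}}$ sends $c\wedge g\geq u\wedge g$ to $1$ and $h\wedge k$ to $0$.

Let $e,e'\in U$. If $e\wedge e'\leq n$, then by (W) the element $e\wedge e'$, and hence $c$, is below $u\vee l$ or below $h\wedge k$. This contradicts \eqref{eq:joinands}, so $U$ is closed under binary meets.

We apply the dual of Lemma \ref{lemma:criterion} to $c$ and the three elements $v$, $h$ and $k$, whose meet is below $c$. It suffices to show that $e\wedge t\nleq n$ for every $e\in U$ and each of these elements $t$. For $t=v$, this holds because $e\wedge v\in U$. Let $t\in\{h,k\}$, and suppose that $e\wedge t\leq n$. We have $e\nleq n$ by assumption, and $t\nleq n$ by $\chi_{\{t\}}$. Hence (W) shows that $e\wedge t$ is below $u\vee l$ or below $h\wedge k$. Since $c\wedge t\leq e\wedge t$, this contradicts \eqref{eq:joinands}.
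\end{proof}

\begin{corollary}
\label{cor:exists}
The lattice $S$ contains an open pair.
\end{corollary}
\begin{proof}
Take any $u<v$ in $S$. Let $b$ be a fresh element for $(u,v)$, and let $a=b\wedge n$ be a fresh element for $(u,b)$. By Lemma \ref{lemma:fresh}, we have $a<b$, the element $b$ is a lower witness for itself, and $n$ is an upper witness for $a$ with $b\nleq n$.
\end{proof}

\section{Dense maximal chains}
\label{sec:chains}
In the present section we show that an open pair can be split in such a way as to exclude any prescribed element of $F$, and then iterate this step. In the next two lemmas, $(a,b)$ is an open pair, with witnesses $m$ and $j$ as in Definition \ref{def:open}.

\begin{lemma}
\label{lemma:split}
Let $u,v,m,j\in S_Z$, where $a\leq u<v\leq b$, and $j\nleq u$, and $v\nleq m$. Then every fresh element for $(u,v)$ over $Z$ splits $(a,b)$.
\end{lemma}
\begin{proof}
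Let $c=v\wedge n$ be such an element. By Lemma \ref{lemma:fresh}.1, we have $a<c<b$, and $c\nleq m$, and $j\nleq c$. Hence $(a,c)$ is open, with upper witness $m$ for $a$ and lower witness $c$ for $c$ (cf.~Lemma \ref{lemma:fresh}.2). Moreover, $v\nleq n$ implies $b\nleq n$. Hence $(c,b)$ is open, with upper witness $n$ for $c$ (cf.~Lemma \ref{lemma:fresh}.3) and lower witness $j$ for $b$.
\end{proof}

\begin{lemma}
\label{lemma:avoid}
\begin{enumerate}
\item If $c_1,c_2\in S$ lie strictly between $a$ and $b$, then $(a,b)$ is split by an element which is incomparable with both $c_1$ and $c_2$.
\item If $d\in F$ and $a<d<b$, then $(a,b)$ is split by an element which is incomparable with $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Choose $Z$ such that $a,b,m,j,c_1,c_2\in S_Z$, and let $c$ be a fresh element for $(a,b)$ over $Z$. It splits $(a,b)$ by Lemma \ref{lemma:split}. By Lemma \ref{lemma:fresh}.1, the inequality $c\leq c_i$ would imply $b\leq c_i$, and $c_i\leq c$ would imply $c_i\leq a$.

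2. Since $b\nleq d$ and $b$ is the least upper bound of $D(b,j)$ in $F$, there is some $u\in D(b,j)$ with $u\nleq d$. The set $D(b,j)$ contains $a$ and is closed under joins, so we can assume that $a\leq u$. Moreover, $u<b$, since $j\leq b$ and $j\nleq u$. Lemma \ref{lemma:split}, applied to $(u,b)$, yields an element $c_1\geq u$ which splits $(a,b)$. In particular, $c_1\nleq d$.

Dually, there is some $v\in U(a,m)$ with $a<v\leq b$ and $d\nleq v$. Lemma \ref{lemma:split}, applied to $(a,v)$, yields an element $c_2\leq v$ which splits $(a,b)$. In particular, $d\nleq c_2$.

If $c_1$ or $c_2$ is incomparable with $d$, we are done. Otherwise $c_2<d<c_1$. Let $c$ be as in item 1. Then $c\leq d$ would imply $c\leq c_1$, and $d\leq c$ would imply $c_2\leq c$. Hence $c$ is incomparable with $d$, as required.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $F$ be a countable lattice, and let $S$ be a Whitman sublattice of $F$ which is isomorphic to $\FL(\omega)$. For every open pair $(a,b)$ of $S$, the interval $[a,b]$ of $F$ has $2^{\aleph_0}$ dense maximal chains which are contained in $S$.
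\end{theorem}
\begin{proof}
Enumerate $F$ as $d_0,d_1,\ldots$, and fix $\varepsilon\in\{0,1\}^{\mathbb{N}}$. We define finite chains $C_0\subseteq C_1\subseteq\cdots$ in $S\cap[a,b]$, such that any two consecutive elements of $C_i$ form an open pair. Let $C_0:=\{a,b\}$, and obtain $C_{i+1}$ from $C_i$ in two steps.
\begin{enumerate}
\item If $d_i$ lies strictly between two consecutive elements of $C_i$, insert an element which splits this pair and is incomparable with $d_i$ (cf.~Lemma \ref{lemma:avoid}.2).
\item For each pair of consecutive elements of the resulting chain, choose two incomparable elements $c^0$ and $c^1$ which split it (cf.~Lemmas \ref{lemma:split} and \ref{lemma:avoid}.1), and insert $c^{\varepsilon(i)}$.
\end{enumerate}
We make all the choices depend only on $i$ and on the chain constructed so far. Let $C^\varepsilon:=\bigcup_iC_i$. By step 2, this chain is dense.

As to maximality, suppose that $d_i\in[a,b]\setminus C^\varepsilon$ is comparable with every element of $C^\varepsilon$. Then $d_i$ lies strictly between two consecutive elements of $C_i$. Hence step 1 has put into $C_{i+1}$ an element incomparable with $d_i$, which is a contradiction.

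Finally, if $\varepsilon$ and $\varepsilon'$ first differ at $i$, then step 2 at stage $i$ puts incomparable elements into $C^\varepsilon$ and $C^{\varepsilon'}$. Hence these chains are distinct.
\end{proof}

\section{Applications}
\label{sec:applications}
In the present section we apply Theorem \ref{thm:main} to three kinds of copies of $\FL(\omega)$: those provided by Tschantz's theorem, those obtained from unused generators, and those which occur in finitely presented lattices.

\subsection{Infinite intervals of free lattices}
The following theorem answers the question of Section \ref{sec:intro}.

\begin{theorem}
\label{thm:infinite}
Let $X$ be finite. Every infinite interval of $\FL(X)$ has a subinterval with $2^{\aleph_0}$ dense maximal chains. In particular, if $|X|\geq3$, then some maximal chain of $\FL(X)$ has an interval which is order-isomorphic to $\mathbb{Q}\cap[0,1]$.
\end{theorem}
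\begin{proof}
By (F6), the given interval contains a copy $S$ of $\FL(\omega)$, which is a Whitman sublattice by (F1). The first statement then follows from Corollary \ref{cor:exists} and Theorem \ref{thm:main}.

If $|X|\geq3$, then $\FL(X)$ is itself an infinite interval, so some interval $[a,b]$ has a dense maximal chain $C$. Any maximal chain of $\FL(X)$ which extends $C$ meets $[a,b]$ exactly in $C$. Being countable and dense with both endpoints, $C$ is isomorphic to $\mathbb{Q}\cap[0,1]$.
\end{proof}

\subsection{Intervals with three unused generators}
A dense maximal chain has to approach both endpoints of its interval without reaching them in one step. The next theorem shows that nothing else is needed when three generators are available.

\begin{theorem}
\label{thm:spare}
Let $X$ be finite, let $Y\subseteq X$ with $|X\setminus Y|\geq3$, and let $a<b$ be elements of $\FL(Y)$. The following are equivalent in $F:=\FL(X)$:
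\begin{enumerate}
\item[(i)] the interval $[a,b]$ has a dense maximal chain;
\item[(ii)] some chain in $[a,b]\setminus\{a\}$ has greatest lower bound $a$, and some chain in $[a,b]\setminus\{b\}$ has least upper bound $b$;
\item[(iii)] some canonical meetand $m$ of $a$ with $b\nleq m$ is not completely meet irreducible, and some canonical joinand $j$ of $b$ with $j\nleq a$ is not completely join irreducible.
\end{enumerate}
In particular, condition {\rm (i)} is decidable for such intervals.
\end{theorem}
\begin{proof}
In each implication we only treat the endpoint $a$, the argument for $b$ being dual.

(i) $\Rightarrow$ (ii). Let $C$ be a dense maximal chain, and let $d$ be a lower bound of $C\setminus\{a\}$. Then $a\vee d\in[a,b]$ is comparable with every element of $C$, and hence belongs to $C$. Since $C\setminus\{a\}$ has no least element, $a\vee d=a$. Hence $a$ is the greatest lower bound of $C\setminus\{a\}$.

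(ii) $\Rightarrow$ (iii). Let $V\subseteq[a,b]\setminus\{a\}$ be a chain with greatest lower bound $a$. It is nonempty, since $a$ is not the top of $F$. If every $m\in M(a)$ were above some member of $V$, then the least of these finitely many members would be below $a$. Hence some $m\in M(a)$ is above no member of $V$, and in particular $b\nleq m$. If there were a least element $m^*$ strictly above $m$, then $m^*\leq m\vee v$ for all $v\in V$. By (F4), this would give $m^*\leq m\vee a=m$, which is impossible.

(iii) $\Rightarrow$ (i). By (F2), some infinite set $G'\subseteq\FL(X\setminus Y)$ freely generates a sublattice. We claim that so does $G:=Y\cup G'$. No $y\in Y$ is below a join of other members of $G$, as is seen by sending $y$ to $1$ and $X\setminus\{y\}$ to $0$. If some $g\in G'$ were below a finite join of other members of $G$, then the endomorphism which fixes $X\setminus Y$ and sends $Y$ to $\bigwedge(X\setminus Y)$ would show that $g$ is below a finite join of other members of $G'$. The dual statements hold as well, so the claim follows from (F2).

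Let $S$ be the sublattice generated by $G$. By Theorem \ref{thm:main}, it suffices to show that the element $m$ in (iii) is an upper witness for $a$. By (F3), we have $M(a)\subseteq\FL(Y)\subseteq S$. The set $U:=U(a,m)$ contains $b$, and contains $M(a)\setminus\{m\}$ because $M(a)$ is an antichain.

Suppose that $e,e'\in U$ and $e\wedge e'\leq m$. Then $a$ is the meet of $\{e,e'\}\cup(M(a)\setminus\{m\})$. By (F3), $m$ is above a member of this set, which is impossible since the set is contained in $U$. Hence $U$ is closed under binary meets.

Let $d\in F$ be a lower bound of $U$. To show that $d\leq a$, it is enough to show that $d\leq m$. Let $\pi$ be the endomorphism of $F$ which fixes $Y$ and sends $X\setminus Y$ to $\bigvee X$. Then $w\leq\pi(w)$ for every $w\in F$, and the image of $\pi$ is $\FL(Y)\cup\{\bigvee X\}$. From $d\leq b$ we get $\pi(d)\leq b$, so $\pi(d)\in\FL(Y)$. Every $f\in\FL(Y)$ with $f>m$ belongs to $U$, and hence satisfies $\pi(d)\leq\pi(f)=f$. If $\pi(d)\nleq m$, then $m\vee\pi(d)$ would therefore be the least element of $\FL(Y)$ strictly above $m$. By (F5), $m$ would be completely meet irreducible in $F$, contrary to (iii). Hence $d\leq\pi(d)\leq m$, as required.

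Finally, canonical forms are computable \cite{W1}, so (iii) is decidable by (F5).
\end{proof}

\begin{example}
Let $X$ be finite with $|X|\geq6$, let $x,y,z\in X$ be distinct, and let
\[a:=x\wedge(y\vee(x\wedge z)),\qquad b:=x\wedge(y\vee z).\]
By {\rm (W)}, the set $D$ of the elements of $\FL(X)$ strictly below $b$ is closed under joins, so $b$ is its own canonical joinand. If $e\in D$ and $b\leq e\vee y$, then {\rm (W)} gives $x\leq y\vee z$, or $y\vee z\leq x\vee y$, or $b\leq e$, or $b\leq y$, all of which are false. The same holds with $y$ and $z$ interchanged. By Lemma \ref{lemma:criterion}, $b$ is the least upper bound of $D$, and hence is not completely join irreducible.

Dually, $m:=y\vee(x\wedge z)$ is not completely meet irreducible. The canonical meetands of $a$ are $x$ and $m$. Moreover, $b\nleq m$, as one sees in the lattice of subspaces of a plane by taking three distinct lines for $x,y,z$. Hence $a<b$, and by Theorem \ref{thm:spare} the interval $[a,b]$ has a dense maximal chain.
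\end{example}

\subsection{Finitely presented lattices}
Every finitely presented lattice $F$ is freely generated by a finite partial lattice $P$. For $s\in F$, let $\lambda(s):=\{p\in P\mid p\leq s\}$ and $\upsilon(s):=\{p\in P\mid s\leq p\}$. We use the following parts of Dean's solution of the word problem for $F$ \cite{Dean} (see also \cite{FJN}):
\begin{itemize}
\item[(D1)] $\lambda$ is a homomorphism into the lattice of (possibly empty) ideals of $P$, and $\upsilon$ is a homomorphism into the dual of the lattice of (possibly empty) filters of $P$;
\item[(D2)] if $s\wedge s'\leq d\vee d'$, then either one of the four alternatives in (W) holds, or $s\wedge s'\leq p\leq d\vee d'$ for some $p\in P$.
\end{itemize}

\begin{proposition}
If an interval of a finitely presented lattice $F$ contains a copy of the free lattice on three generators, then it has a subinterval with $2^{\aleph_0}$ dense maximal chains.
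\end{proposition}
\begin{proof}
By (F2), the interval contains an infinite set which freely generates a sublattice. Since $P$ is finite, $\lambda$ and $\upsilon$ are constant on an infinite subset $G$ of this set. By (D1), they are constant on the sublattice $S$ generated by $G$. Hence $s\wedge s'\leq p$ implies $s\leq p$ for all $s,s'\in S$ and $p\in P$. This is item 1 of Definition \ref{def:whitman} for the generating set $P$, and together with (D2) it yields item 2. The dual conditions follow in the same way. So $S$ is a Whitman sublattice of $F$, and Corollary \ref{cor:exists} and Theorem \ref{thm:main} apply.
\end{proof}

\section{Conclusions and further directions}
\label{sec:conclusions}
We have shown that dense maximal chains occur inside every infinite interval of a finitely generated free lattice, although covering pairs occur there too. The construction rests on Lemma \ref{lemma:criterion}, which controls infinite joins in the ambient lattice, and on a supply of generators which are free over everything chosen so far. The questions below concern situations in which such a supply is not at hand.

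\paragraph{Intervals without unused generators.} Theorem \ref{thm:spare} does not cover intervals whose endpoints use all but at most two of the generators. The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold for these intervals with the same proofs, but we do not know whether (iii) implies (i). A counterexample would be an interval in which covers are forced away from the endpoints.

\paragraph{Maximal chains of the whole lattice.} For finite $X$, the lattice $\FL(X)$ has finitely many atoms and every nonzero element is above one of them, so each of its maximal chains begins with a cover. We do not know whether, for $|X|\geq3$, some maximal chain of $\FL(X)$ has only finitely many covers. To obtain one by our method, it would be necessary to link chains which are built in different copies of $\FL(\omega)$.

\paragraph{Order types.} By \cite{FN}, a maximal chain of an interval of $\FL(X)$ has no more than five consecutive elements. Theorem \ref{thm:infinite} realizes the order type with no consecutive elements at all. It would be interesting to determine which countable order types occur between these two extremes.

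\end{document}
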